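\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\lab}{label}

\begin{document}
\title[The Relation Between Domino Algorithms]{A Short Proof of the Relation Between Domino Robinson-Schensted Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~Pietraho showed that the domino Robinson-Schensted map of rank $r+1$ is obtained from that of rank $r$ by moving through the extended cycles adjacent to the core. We give a short proof, for all $r$, by superimposing the two growth diagrams. The squares on which they disagree form strands, and the local rules never close a strand into a loop. No result on the behavior of cycles under insertion is needed.
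\end{abstract}
\maketitle

\section{Introduction}

For each $r\geq 0$, domino insertion gives a bijection $G_r$ from the hyperoctahedral group $H_n$ to the pairs of standard domino tableaux of rank $r$ having $n$ dominos and a common shape. The maps $G_0$ and $G_1$ are those of Garfinkle \cite{garfinkle1}. The others were introduced by van Leeuwen \cite{vanleeuwen:rank}, and for large $r$ they reduce to the correspondence of Stanton and White \cite{stanton:white}.

Pietraho \cite{pietraho:relation} proved that $G_{r+1}(\sigma)$ can be computed from $G_r(\sigma)$ by moving through the extended cycles that touch the core. This answered a question from \cite{vanleeuwen:rank}. The theorem bears on the conjectures of \cite{bgil} about Kazhdan-Lusztig cells in type $B$, and it underlies the sign formula of \cite{pietraho:sign}. Pietraho's proof, the only earlier one known to us, adapts Garfinkle's arguments in \cite{garfinkle2}, (2.2.3), (2.2.9) and (2.3.2). It classifies the effect of an insertion on the open cycles, then follows the extended cycles, and then treats the left and right tableaux in turn. Each of these four stages has its own case analysis.

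The proof below does not follow cycles through insertions. We superimpose the growth diagrams of $G_r(\sigma)$ and $G_{r+1}(\sigma)$. Along a lattice path, the squares on which they disagree form a system of strands. One lemma about a single cell of the growth diagram shows that the two diagrams agree on all fixed squares and that no strand is a loop. The first fact says that $G_r(\sigma)$ and $G_{r+1}(\sigma)$ differ by moving through some extended cycles. The second says that each of these reaches the core. The only property of insertion that we use is its list of bumping rules.

Growth diagrams are due to Fomin \cite{fomin}. They were applied to domino insertion in \cite{vanleeuwen:rank}, and Lam \cite{lam} used them to prove other properties of $G_r$ one cell at a time. Lemma \ref{lemma:labels} restates elementary properties of cycles that go back to \cite{garfinkle1}, Section 1.5; see also \cite{carre-leclerc} and \cite{vanleeuwen:edge}. The strands are modeled on the familiar superposition of two domino tilings, and they compose like Temperley-Lieb diagrams. The new ingredient is their invariance under the local rules, Lemma \ref{lemma:local}.

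\section{Definitions and Preliminaries}

\subsection{Domino Insertion and Growth Diagrams}

We regard a Young diagram as a set of squares $S_{i,j}$, with row index $i\geq 1$ increasing downward and column index $j\geq 1$ increasing to the right. A \emph{domino} is a pair of adjacent squares, and $\sd$ denotes symmetric difference.

\begin{definition}
A \emph{domino tableau of rank $r$} is a Young diagram labeled by non-negative integers, weakly increasing along rows and columns, in which the label $0$ occupies the \emph{core} $\{S_{i,j}: i+j\leq r+1\}$ and every other label occupies a domino. Those with positive labels $1,\ldots,n$ are \emph{standard} and form the set $SDT_r(n)$.
\end{definition}

We write $D(k,T)$ for the domino labeled $k$ in $T$. Squares outside a tableau have label $\infty$. Positions $S_{i,j}$ with $i=0$ or $j=0$ have label $0$ and count as belonging to every Young diagram.

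Write $\sigma\in H_n$ as a signed permutation $(\epsilon_1\sigma_1,\ldots,\epsilon_n\sigma_n)$. The pair $G_r(\sigma)=(T,S)$ is formed by inserting these letters in order into the core of rank $r$; the result is $T$, and $S$ records the successive shapes. For $0\leq p,q\leq n$, let $\lambda(p,q)$ be the set of squares with label at most $p$ after $q$ insertions. This array is the \emph{growth diagram} of $G_r(\sigma)$. Both $\lambda(p,0)$ and $\lambda(0,q)$ equal the core, and the squares with label at most $p$ form $\lambda(p,n)$ in $T$ and $\lambda(n,p)$ in $S$. Insertion is determined by the following local rules.

\begin{proposition}[\cite{vanleeuwen:rank}; see also \cite{lam}, Section 3.1]\label{prop:rules}
When $p$ or $q$ increases by one, the Young diagram $\lambda(p,q)$ stays the same or gains a domino. For $1\leq p,q\leq n$, put
$$\kappa=\lambda(p-1,q-1),\quad \mu=\lambda(p-1,q),\quad \nu=\lambda(p,q-1),\quad \rho=\lambda(p,q),$$
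and let $A=\mu\setminus\kappa$ and $B=\nu\setminus\kappa$.
\begin{enumerate}
\item[(R1)] If $\sigma_q=p$, then $\kappa=\mu=\nu$, and $\rho$ is obtained by adding two squares to the first row of $\mu$ if $\epsilon_q=1$, or to its first column if $\epsilon_q=-1$.
\end{enumerate}
If $\sigma_q\neq p$, one of the following applies.
\begin{enumerate}
\item[(R2)] If $A\cap B=\emptyset$, then $\rho=\mu\cup\nu$.
\item[(R3)] If $A\cap B=\{S_{i,j}\}$, then $\rho=\mu\cup\nu\cup\{S_{i+1,j+1}\}$.
\item[(R4)] If $A=B$ is a horizontal domino in row $i$, then $\rho$ is obtained by adding two squares to row $i+1$ of $\mu$. The same holds for vertical dominos and columns.
\end{enumerate}
\end{proposition}

These rules restate the definition of insertion in \cite{pietraho:relation}, Definition 2.2. The set $B$ is the position of the label $p$ before the $q$th insertion, $A$ is the region newly occupied by smaller labels, and (R2)--(R4) are the three bumping rules.

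\subsection{Cycles}

Fix $r\geq 0$. The square $S_{i,j}$ is \emph{variable} if $i+j\equiv r \pmod 2$ and \emph{fixed} otherwise. These words always refer to $r$, even in a tableau of rank $r+1$. Every domino has one square of each kind. The cores of ranks $r$ and $r+1$ differ by the set of variable squares
$$\delta=\{S_{i,j}: i+j=r+2\}.$$

\begin{definition}[\cite{garfinkle1}]\label{def:cycle}
Let $T\in SDT_r(n)$ and let $S_{i,j}$ be the fixed square of $D(k,T)$. Put
$$x_1=\begin{cases}S_{i-1,j}&\text{if } k<\lab S_{i-1,j+1},\\ S_{i,j+1}&\text{otherwise,}\end{cases}
\qquad
x_2=\begin{cases}S_{i,j-1}&\text{if } k<\lab S_{i+1,j-1},\\ S_{i+1,j}&\text{otherwise.}\end{cases}$$
Set $D'(k,T)=\{S_{i,j},x_1\}$ if the variable square of $D(k,T)$ is below or to the left of $S_{i,j}$, and $D'(k,T)=\{S_{i,j},x_2\}$ otherwise. The \emph{cycles} of $T$ are the classes of the equivalence relation on $\{1,\ldots,n\}$ generated by relating $k$ to $l$ whenever $D(k,T)$ meets $D'(l,T)$.
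\end{definition}

We identify labels with their dominos. To \emph{move through} a set $U$ of cycles is to replace $D(k,T)$ by $D'(k,T)$ for all $k$ in these cycles, and the result is written $MT(T,U)$. The \emph{ends} of a cycle are the squares that its dominos cover either before or after this replacement, but not both. In Garfinkle's terminology, a closed cycle has no ends, and an open cycle $c$ has the two ends $S_b(c)$ and $S_f(c)$.

\begin{definition}
Let $T,S\in SDT_r(n)$ have the same shape. A cycle of $T$ and a cycle of $S$ are \emph{linked} if they have a common end. Linking generates an equivalence relation on the cycles of the two tableaux. Let $\gamma$ be the union of the classes in which some domino meets $\delta$. The pair $MMT((T,S))$ is obtained by moving through all cycles of $\gamma$ and adjoining $\delta$ to both cores.
\end{definition}

A class of open cycles is an \emph{extended cycle} of $T$ relative to $S$ together with the corresponding extended cycle of $S$; see \cite{garfinkle2}, (2.3.1), or the paragraph after Definition 2.8 in \cite{pietraho:relation}. A square of $\delta$ inside the common shape is an end in both tableaux, so $\gamma$ is the pair $(\gamma(T),\gamma(S))$ of \cite{pietraho:relation}. A square of $\delta$ outside the shape simply joins the core.

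\section{Comparing Consecutive Ranks}

\subsection{Main Theorem}

\begin{theorem}[\cite{pietraho:relation}, Theorem 3.1]\label{theorem:main}
For every $r\geq 0$ and every $\sigma\in H_n$,
$$G_{r+1}(\sigma)=MMT(G_r(\sigma)).$$
\end{theorem}

From now on, $(T,S)=G_r(\sigma)$ and $(T',S')=G_{r+1}(\sigma)$, with growth diagrams $\lambda$ and $\lambda'$. We compare them through the sets
$$X(p,q)=\lambda(p,q)\sd\lambda'(p,q).$$

\begin{definition}
Let $X_0,\ldots,X_N$ be finite sets such that each $X_{t-1}\sd X_t$ has zero or two elements. We say that step $t$ \emph{toggles} these elements. The multigraph $\Gamma(X_0,\ldots,X_N)$ has a vertex $(t,x)$ for each $x\in X_t$, and these vertices form \emph{layer} $t$. Step $t$ contributes an edge from $(t-1,x)$ to $(t,x)$ for each $x\in X_{t-1}\cap X_t$. If it toggles two elements, it also contributes a \emph{rung}, an edge joining the two remaining vertices of layers $t-1$ and $t$.
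\end{definition}

The two vertices of a rung may lie in the same layer. Vertices in the first and last layers have degree one, and all others have degree two. So each component, or \emph{strand}, is either a path whose endpoints lie in the outer layers or a closed \emph{loop}.

Call two Young diagrams \emph{congruent}, written $\sim$, if they contain the same fixed squares. Suppose that $\lambda\sim\lambda'$ at two neighboring lattice points. Between these points, either neither diagram changes, or they gain dominos $E$ and $E'$ with the same fixed square. In the latter case $X$ changes by toggling $E\sd E'$, which has zero or two elements. Hence the sets $X(p,q)$ define a graph along any lattice path on which $\lambda\sim\lambda'$. The theorem will follow from the next lemma.

\begin{lemma}\label{lemma:main}
We have $\lambda(p,q)\sim\lambda'(p,q)$ for all $p$ and $q$, and the graph
$$\Gamma_\sigma=\Gamma\big(X(0,n),X(1,n),\ldots,X(n,n),\ldots,X(n,1),X(n,0)\big)$$
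has no loop.
\end{lemma}

\begin{example}
Take $r=0$ and $\sigma=(-2,1)$, as in \cite{pietraho:relation}, Example 3.3. Then
$$T=\begin{matrix}1&1\\2&2\end{matrix}\qquad\quad
S=\begin{matrix}1&2\\1&2\end{matrix}\qquad\quad
T'=\begin{matrix}0&1&1\\2\\2\end{matrix}\qquad\quad
S'=\begin{matrix}0&2&2\\1\\1\end{matrix}$$
The layers of $\Gamma_\sigma$ are $\{S_{1,1}\}$, $\{S_{1,3}\}$, $\{S_{1,3},S_{2,2},S_{3,1}\}$, $\{S_{3,1}\}$ and $\{S_{1,1}\}$. There is a single strand,
$$(0,S_{1,1}),\ (1,S_{1,3}),\ (2,S_{1,3}),\ (2,S_{2,2}),\ (2,S_{3,1}),\ (3,S_{3,1}),\ (4,S_{1,1}).$$
Its rungs come, in order, from the dominos $1$ of $T$, $2$ of $S$, $2$ of $T$ and $1$ of $S$. These are the four cycles of $\gamma$, each linked to the next.
\end{example}

\subsection{Two Local Lemmas}

The first lemma concerns one cell $(p,q)$ of the growth diagrams. We use the notation of Proposition \ref{prop:rules}, with primes for rank $r+1$. Write $X_\kappa=\kappa\sd\kappa'$, and similarly for $\mu$, $\nu$ and $\rho$. The two routes around the cell give the graphs
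$$\Gamma^-=\Gamma(X_\mu,X_\kappa,X_\nu)\qquad\text{and}\qquad\Gamma^+=\Gamma(X_\mu,X_\rho,X_\nu).$$
The strands of a three-layer graph pair off the vertices of its outer layers. We say that a square \emph{passes through} if its copy in the first layer is paired with its copy in the last. Such a graph has a loop exactly when both steps toggle the same two squares and both of these lie in the middle layer.

\begin{lemma}\label{lemma:local}
Suppose that $\kappa\sim\kappa'$, $\mu\sim\mu'$, $\nu\sim\nu'$, and that $\Gamma^-$ has no loop. Then $\rho\sim\rho'$, the graph $\Gamma^+$ has no loop, and $\Gamma^+$ pairs the outer vertices in the same way as $\Gamma^-$.
\end{lemma}

\begin{proof}
We begin with an observation. Corresponding rows of two congruent diagrams differ by at most one square, which is variable. Adding two squares to the same row of both diagrams shifts this square, if there is one, two places to the right. The new diagrams are therefore congruent. If $Y$ and $Z$ are the symmetric differences before and after, then $\Gamma(Y,Z,Y)$ and $\Gamma(Z,Y,Z)$ have no loop, and in each of them every square of the outer layers passes through. The same holds for columns.

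This settles (R1), so assume $\sigma_q\neq p$. The sets $A$ and $A'$ are either both empty or dominos with a common fixed square $f$. Likewise, $B$ and $B'$ are both empty or have a common fixed square $g$.

\smallskip
\emph{Case A. The sets $A\cup A'$ and $B\cup B'$ are disjoint.} By (R2), $\rho=\mu\cup\nu$ and $\rho'=\mu'\cup\nu'$, and these are congruent. The two graphs toggle the disjoint sets $A\sd A'$ and $B\sd B'$ in opposite orders. So neither has a loop, squares toggled together are paired in both, and all other squares pass through.

\smallskip
\emph{Case B. These sets share a square $x$, but $f\neq g$.} Then $x$ is variable and adjacent to both $f$ and $g$. The Young diagram $\mu\cup\mu'$ contains $x$ but not $g$, so $g$ is below or to the right of $x$. By symmetry, so is $f$. Thus $x$, $f$, $g$ and a variable square $y$ form a $2\times2$ block with upper left corner $x$. In particular, $x$ is the only shared square. Each of $\mu,\mu',\nu,\nu'$ contains exactly one of $f$ and $g$, so it contains $x$ and not $y$. By (R2) and (R3),
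$$\rho=\mu\cup\nu\ \text{ if } x\in\kappa,\qquad \rho=\mu\cup\nu\cup\{y\}\ \text{ if } x\notin\kappa,$$
and likewise with primes. Hence $\rho\sim\rho'$.

If $x$ lies in neither $\kappa$ nor $\kappa'$, then $X_\kappa=X_\mu=X_\nu=X_\rho$ and we are done. Otherwise $x$ lies in exactly one of them, say $\kappa'$. Then $A=\{f,x\}$, $B=\{g,x\}$, $A'=\{f,a\}$ and $B'=\{g,b\}$, where $a,b,x,y$ are distinct. The graph $\Gamma^-$ toggles $\{a,x\}$ and then $\{x,b\}$, while $\Gamma^+$ toggles $\{b,y\}$ and then $\{y,a\}$. Neither has a loop. Since $x$ and $y$ occur only in the middle layers, both graphs pair $a$ with $b$, and all other outer squares pass through.

\smallskip
\emph{Case C. We have $f=g=S_{i,j}$, and $\kappa$ contains both $S_{i-1,j+1}$ and $S_{i+1,j-1}$.} These two squares are fixed, so $\kappa'$ contains them too. The $2\times 2$ block $Q$ with upper left corner $f$ can then be added to both $\kappa$ and $\kappa'$, and each of $A,B,A',B'$ is the top row or the left column of $Q$. Rules (R3) and (R4) both complete this block, so $\rho=\kappa\cup Q$ and $\rho'=\kappa'\cup Q$. Therefore $\rho\sim\rho'$, $X_\rho=X_\kappa$ and $\Gamma^+=\Gamma^-$.

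\smallskip
\emph{Case D. We have $f=g=S_{i,j}$, and $\kappa$ omits $S_{i-1,j+1}$ or $S_{i+1,j-1}$.} We claim that $A,B,A',B'$ are all parallel. After transposing, we may assume that $\kappa$ omits $S_{i+1,j-1}$. This fixed square is then missing from $\mu,\mu',\nu,\nu'$, so none of the four dominos contains $S_{i+1,j}$.

If $S_{i-1,j+1}\in\kappa$, then $S_{i-1,j}$ lies in both $\kappa$ and $\kappa'$, and all four dominos are horizontal. If $S_{i-1,j+1}\notin\kappa$, then none of them contains $S_{i,j+1}$ either, so each is $\{f,S_{i-1,j}\}$ or $\{f,S_{i,j-1}\}$. At most one of these two dominos can be added to a given diagram, so $A=B$ and $A'=B'$. If we had $A\neq A'$, both steps of $\Gamma^-$ would toggle $\{S_{i-1,j},S_{i,j-1}\}\subseteq X_\kappa$, producing a loop. So $A=A'$, and the claim holds.

Parallel dominos that overlap and can be added to the same diagram are equal. Hence $\mu=\nu$ and $\mu'=\nu'$, and (R4) applies in both ranks. Each of the two passages $(\kappa,\kappa')\to(\mu,\mu')\to(\rho,\rho')$ thus adds two squares to the same row, or the same column, of both diagrams. The opening observation completes the proof.
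\end{proof}

The second lemma reads the cycles of a tableau from its fixed squares. Let $T\in SDT_r(n)$ and let $x$ be a variable square. Let $l^-$ be the larger of the labels directly above and to the left of $x$, and $l^+$ the smaller of the labels directly below and to the right of $x$. Put $L_T(x)=\{l^-,l^+\}$.

\begin{lemma}\label{lemma:labels}
Let $T\in SDT_r(n)$, let $x$ be variable, and let $1\leq k,l\leq n$.
\begin{enumerate}
\item In a domino tableau of any rank whose fixed squares have the same labels as in $T$, the label of $x$ belongs to $L_T(x)$.
\item We have $k\in L_T(x)$ if and only if $x\in D(k,T)\cup D'(k,T)$.
\item If $L_T(x)=\{k,l\}$, then $k$ and $l$ lie in the same cycle. The ends of a cycle $c$ are the squares $x$ for which $L_T(x)$ is $\{0,k\}$ or $\{k,\infty\}$ with $k\in c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The label of $x$ lies between $l^-$ and $l^+$. It is $0$, $\infty$, or the label of a neighbor of $x$, so it equals one of these two bounds.

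(2) Let $S_{i,j}$ be the unique fixed square labeled $k$. Only its neighbors $x$ can have $k\in L_T(x)$. For the square above it the condition reads $k<\lab S_{i-1,j+1}$, and for the square to its right it reads $k>\lab S_{i-1,j+1}$. The squares to the left and below are compared with $S_{i+1,j-1}$ in the same way. So the condition holds exactly for the squares $x_1$ and $x_2$ of Definition \ref{def:cycle}. By (1), one of them lies in $D(k,T)$, and by definition the other lies in $D'(k,T)$.

(3) If $L_T(x)=\{k,l\}$, then $k\neq l$, as they label different fixed squares. By (1) we may assume $x\in D(k,T)$, and then $x\in D'(l,T)$ by (2). So $k$ and $l$ lie in one cycle, which covers $x$ both before and after it is moved. If instead $k$ is the only element of $L_T(x)$ in $\{1,\ldots,n\}$, then by (2) the square $x$ lies in exactly one of the $2n$ dominos $D(m,T)$ and $D'(m,T)$, and it is an end of the cycle of $k$. By (2), this accounts for all variable squares that a cycle covers in either position.
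\end{proof}

\subsection{Strands and Extended Cycles}

\begin{proof}[Proof of Lemma \ref{lemma:main}]
Consider lattice paths from $(0,n)$ to $(n,0)$ with steps $(1,0)$ and $(0,-1)$. Call such a path \emph{good} if $\lambda\sim\lambda'$ at each of its points and its graph has no loop. The path through $(0,0)$ is good, since $X=\delta$ all along it.

Suppose that a good path visits $(p-1,q)$, $(p-1,q-1)$ and $(p,q-1)$, and replace the middle point by $(p,q)$. The graph of the old path contains $\Gamma^-$, so Lemma \ref{lemma:local} applies. Hence $\lambda(p,q)\sim\lambda'(p,q)$, and the new graph arises by replacing $\Gamma^-$ with $\Gamma^+$. This exchanges some paths for others with the same endpoints, which cannot create a loop. So the new path is good. Every path is reached by such replacements, including the one through $(n,n)$, whose graph is $\Gamma_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
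Everything said below about $T$ applies equally to $S$. By Lemma \ref{lemma:main}, each fixed square has the same label in $T$ and $T'$. By Lemma \ref{lemma:labels}(1) and (2), $D(k,T')$ is therefore either $D(k,T)$ or $D'(k,T)$. In the second case we say that the domino $k$ of $T$ \emph{moves}. We must show that the dominos which move are exactly those of $\gamma$.

Let $x$ be a variable square of $D(k,T)\cup D'(k,T)$. Then $k$ moves if and only if $x$ has label $k$ in exactly one of $T$ and $T'$. Both labels of $x$ lie in the two-element set $L_T(x)$, which contains $k$. Thus
\begin{equation}\label{eq:moves}
k \text{ moves}\iff x \text{ has different labels in } T \text{ and } T'.\tag{$*$}
\end{equation}

\emph{Every domino of $\gamma$ moves.} If $D(k,T)$ meets $D'(l,T)$ with $k\neq l$, then \eqref{eq:moves} at the common square shows that $k$ moves if and only if $l$ does. So each cycle moves entirely or not at all. By \eqref{eq:moves} and Lemma \ref{lemma:labels}(3), a cycle with an end $x$ moves if and only if $x$ is covered by a domino in exactly one of $T$ and $T'$. The dominos of $S$ and $S'$ cover the same regions as those of $T$ and $T'$, so linked cycles move together. Finally, a domino meeting $\delta$ must move, because $\delta$ lies in the core of rank $r+1$.

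\smallskip
\emph{Every domino that moves lies in $\gamma$.} The $2n$ steps of $\Gamma_\sigma$ correspond to the dominos $1,\ldots,n$ of $T$, followed by the dominos $n,\ldots,1$ of $S$. A step has a rung exactly when its domino moves. Start at the rung of a moving domino, say $k$ in $T$, and follow its strand in either direction. The strand leaves the rung along a variable square $x$ of $D(k,T)\cup D'(k,T)$. Write $L_T(x)=\{k,l\}$. By \eqref{eq:moves}, the labels of $x$ in $T$ and $T'$ are $k$ and $l$ in some order, so
$$x\in X(p,n)\iff \min(k,l)\leq p<\max(k,l).$$
There are three possibilities.
\begin{enumerate}
\item If $1\leq l\leq n$, the strand runs along $x$ to the rung of $l$ in $T$. By Lemma \ref{lemma:labels}(3), $l$ lies in the cycle of $k$.
\item If $l=\infty$, then $x$ is covered by a domino in one of $T$ and $T'$ and lies outside the other. The same is then true of $S$ and $S'$, so $L_S(x)=\{m,\infty\}$ for some $1\leq m\leq n$. The strand runs along $x$ through the middle layer to the rung of $m$ in $S$. By Lemma \ref{lemma:labels}(3), the cycles of $k$ and $m$ have the common end $x$, so they are linked.
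\item If $l=0$, the strand runs along $x$ to an outer layer. Then $x\in\delta$, so $x$ has label $0$ in $T'$ and label $k$ in $T$. Thus $D(k,T)$ meets $\delta$.
\end{enumerate}
In the first two cases, cross the new rung and repeat. Since $\Gamma_\sigma$ has no loop, the third case eventually occurs. The cycle we started from is therefore joined by a chain of links to a cycle meeting $\delta$, and so it lies in $\gamma$.
\end{proof}

\subsection{Involutions}

We close by recovering Pietraho's answer to van Leeuwen's question. The involutions in $H_n$ are the elements whose two tableaux coincide (\cite{vanleeuwen:rank}, Section 4.2). Let $\Delta(T)$ be the set of cycles of $T$ that meet $\delta$.

\begin{corollary}[\cite{pietraho:relation}, Section 3.4]
If $G_r(\sigma)=(T,T)$, then $G_{r+1}(\sigma)=(T',T')$, where $T'$ is $MT(T,\Delta(T))$ with $\delta$ adjoined to the core.
\end{corollary}

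\begin{proof}
By Lemma \ref{lemma:labels}(3), a square is an end of at most one cycle of $T$. When $S=T$, a cycle can therefore be linked only to its own copy, and $\gamma$ consists of $\Delta(T)$ in each tableau. Now apply Theorem \ref{theorem:main}.
\end{proof}

\end{document}
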